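# Riemann–Roch for graphs by Perron's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page, self-contained proof of the Baker–Norine Riemann–Roch theorem. We extend the graph Laplacian to real functions by rounding each edge difference up, and call the resulting operator $L$. A single pointwise infimum shows that, for every divisor $D$, one of the inequalities $Lu\le D$ and $Lh>D$ has a solution. Riemann–Roch then follows from the symmetry $h\mapsto -h$. The proof uses no reduced divisors, burning algorithm, firing sequences, vertex orders or orientations. The same argument proves the theorem for metric graphs with arbitrary real edge lengths.

## 1. Introduction

### The theorem

Let $G$ be a finite connected multigraph without loops, with vertex set $V$ and genus $g=|E(G)|-|V|+1$. A *divisor* is a function $D:V\to\mathbb Z$, and its degree is $\deg D=\sum_v D(v)$. The *canonical divisor* is $K(v)=\operatorname{val}(v)-2$, where $\operatorname{val}(v)$ is the number of edges at $v$.

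Inequalities between functions are pointwise. In particular, $A>B$ means that $A(v)>B(v)$ at **every** vertex. We write $A^+=\max(A,0)$ and identify numbers with constant functions.

The Laplacian of $f:V\to\mathbb Z$ is the degree-zero divisor
$$\Delta f(v)=\sum_{e=vw}\bigl(f(v)-f(w)\bigr),$$
where the sum runs over the edges at $v$. The linear system $|D|$ is the set of nonnegative divisors of the form $D-\Delta f$. The *rank* $r(D)$ is defined by
$$r(D)+1=\min\{\deg E:\ E\ge 0,\ |D-E|=\emptyset\}.\tag{1}$$

**Theorem 1** (Baker–Norine [BN, Theorem 1.12]). *For every divisor $D$ on $G$,*
$$r(D)-r(K-D)=\deg D+1-g.$$

### Previous proofs

Baker and Norine attach a divisor $\nu_P$ to each total order $P$ on $V$. The hard step in their proof is to show that, if $|D|=\emptyset$, then $D-\Delta f\le\nu_P$ for some $f$ and $P$. The simplest proofs I know reach this statement in one of two ways.

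**By reduced divisors.** One fixes a base vertex and moves all debt to it. One then fires sets of vertices until the divisor is reduced, which requires a termination argument. Finally, Dhar's burning procedure [Dh] produces the order.

This is the original route, streamlined by Cori and Le Borgne [CL] and by Baker [Ba]. (Cori and Le Borgne obtain the reduced divisor from sandpile theory.) It is also the route of the textbook [CP] and of the 2026 formalization by Mavani and Pflueger [MP].

**By infinite games.** Hujter and Tóthmérész [HT], working more generally with Eulerian digraphs, translate $|D|=\emptyset$ into non-termination of a chip-firing game. They show that every vertex fires and that the game reaches a recurrent position. Following Björner and Lovász [BL], they then order the vertices by their last firing times.

Other approaches develop more theory: partial orientations [Bac], the geometry of lattices [AM], monomial ideals [MaS], and, in a recent preprint, sheaf cohomology [KR].

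### What is new

The theorem is not new, but to my knowledge the proof is. It restates the hard step as an alternative between two inequalities for one monotone operator, and proves that alternative by taking one infimum (Lemma 2). No representative of the divisor class and no order has to be constructed.

Section 2 contains the whole proof and uses no outside results. Section 3 applies the same proof to metric graphs. Section 4 compares it with the earlier proofs and credits the ideas it borrows.

## 2. The proof

For a **real** function $h:V\to\mathbb R$, define the divisor
$$Lh(v)=\sum_{e=vw}\bigl\lceil h(v)-h(w)\bigr\rceil .$$
Call $h$ *generic* if $h(v)-h(w)\notin\mathbb Z$ for every edge $vw$. We need three observations.

**(A)** *If $h-h'$ attains its minimum at $v$, then $Lh(v)\le Lh'(v)$. In particular, lowering a function at vertices other than $v$ cannot decrease $L$ at $v$.*

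Indeed, $h(v)-h(w)\le h'(v)-h'(w)$ for all $w$.

**(B)** *We have $|D|\ne\emptyset$ if and only if $Lu\le D$ for some real function $u$.*

Indeed, $Lf=\Delta f$ for integer-valued $f$. Conversely, $\Delta\lceil u\rceil\le Lu$ for real $u$, because $\lceil a\rceil-\lceil b\rceil\le\lceil a-b\rceil$.

**(C)** *For every $h$ there is a generic $h'$ with $Lh'\ge Lh$.*

Indeed, generic functions are dense, and $\lceil y\rceil\ge\lceil x\rceil$ for all $y$ close enough to $x$.

**Lemma 2.** *For every divisor $D$, exactly one of the following holds:*

*(i) $Lu\le D$ for some $u:V\to\mathbb R$;*

*(ii) $Lh>D$ for some $h:V\to\mathbb R$.*

*Proof.* By (A), we have $Lh(v)\le Lu(v)$ at a vertex $v$ minimizing $h-u$. So (i) and (ii) cannot both hold.

Call $h:V\to(-\infty,0]$ *admissible* if
$$Lh(v)>D(v)\quad\text{whenever } h(v)<0 .$$
The zero function is admissible. By (A), so is the pointwise minimum of two admissible functions. Let $u:V\to[-\infty,0]$ be the pointwise infimum of all admissible functions. Taking finite minima, we get admissible functions $h_1\ge h_2\ge\cdots$ converging to $u$.

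If $u$ is negative at every vertex, then so is some $h_k$, and (ii) holds. So assume that $u$ vanishes at some vertex.

Let $v$ be any vertex at which $u$ is finite. We claim that
$$\sum_{e=vw}\bigl\lceil u(v)-h_k(w)\bigr\rceil\le D(v)\qquad\text{for all }k.\tag{2}$$
Suppose this fails for some $k$. Choose $\varepsilon>0$ so small that replacing $u(v)$ by $u(v)-\varepsilon$ changes none of the ceilings, and lower the single value $h_k(v)$ to $u(v)-\varepsilon$. Now $L$ exceeds $D$ at $v$, and by (A) it has not decreased at any other vertex. So the new function is admissible. It is smaller than $u$ at $v$, a contradiction.

The terms in (2) are nondecreasing in $k$ and their sum is bounded, so $u$ is finite at every neighbour of $v$. Since $G$ is connected, $u$ is finite everywhere, and (2) holds at every vertex. The ceiling function is left-continuous, so letting $k\to\infty$ gives $Lu\le D$. ∎

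*Proof of Theorem 1.* By (B), Lemma 2 and (C), we have $|D-E|=\emptyset$ if and only if $Lh>D-E$ for some generic $h$. As both sides are integer-valued, this inequality says that $E\ge D+1-Lh$. For a given $h$, the least such $E\ge0$ is $(D+1-Lh)^+$. Hence (1) becomes
$$r(D)+1=\min_{h\text{ generic}}\deg\bigl((D+1-Lh)^+\bigr).\tag{3}$$

Since $\lceil x\rceil+\lceil -x\rceil=1$ for $x\notin\mathbb Z$, every generic $h$ satisfies
$$\deg Lh=|E(G)|,\qquad Lh+L(-h)=K+2 .$$
So the divisor $X_h=D+1-Lh$ has degree $\deg D+1-g$, and
$$(K-D)+1-L(-h)=-X_h .$$
Applying (3) to $D$, and to $K-D$ with $-h$ in place of $h$, gives
$$r(D)+1=\min_{h\text{ generic}}\deg\bigl(X_h^+\bigr),\qquad r(K-D)+1=\min_{h\text{ generic}}\deg\bigl((-X_h)^+\bigr).$$
For each $h$, the first degree minus the second is $\deg X_h=\deg D+1-g$. The two minima therefore differ by this same constant. ∎

## 3. Metric graphs

Gathmann and Kerber [GK] and Mikhalkin and Zharkov [MZ] extended Theorem 1 to metric graphs. The first proof approximates by graphs with rational edge lengths, and the second develops the divisor theory directly on the metric graph. With our proof, it is enough to divide by the edge lengths and check (B) again.

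Let $\Gamma$ be a compact connected metric graph with first Betti number $g$. A divisor is now a finitely supported function $\Gamma\to\mathbb Z$, and $K(p)=\operatorname{val}(p)-2$. A *rational function* is a continuous function $\varphi:\Gamma\to\mathbb R$ with finitely many affine pieces, all of integer slope. Let $\Delta\varphi(p)$ be minus the sum of the outgoing slopes of $\varphi$ at $p$. Define $|D|$ and $r(D)$ as before, with $E$ in (1) ranging over all nonnegative divisors on $\Gamma$.

**Theorem 3** ([GK], [MZ]). *For every divisor $D$ on $\Gamma$,*
$$r(D)-r(K-D)=\deg D+1-g.$$

*Proof.* Choose $E_1$ and $E_2$ attaining the minimum in (1) for $D$ and $K-D$ respectively. Subdivide $\Gamma$ into a finite loopless graph $G$, with edge lengths $\ell(e)$, whose vertex set $V$ contains the supports of $D$, $K$, $E_1$ and $E_2$. Then $G$ has genus $g$ and canonical divisor $K$. By the choice of $V$, neither minimum changes if we allow only divisors $E$ supported on $V$.

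For $h:V\to\mathbb R$, put
$$Lh(v)=\sum_{e=vw}\left\lceil\frac{h(v)-h(w)}{\ell(e)}\right\rceil,$$
and call $h$ generic if none of these quotients is an integer. Then (A), (C) and Lemma 2 hold with the same proofs. The proof of Theorem 1 therefore applies once we verify (B) for every divisor $A$ supported on $V$.

Suppose that $\Delta\varphi\le A$ on $\Gamma$. Then $\Delta\varphi\le0$ off $V$, so $\varphi$ is convex on each edge $e=vw$. Its outgoing slope at $v$ along $e$ is thus an integer that is at most $(\varphi(w)-\varphi(v))/\ell(e)$. Negating and summing over the edges at $v$ gives
$$L(\varphi|_V)(v)\le\Delta\varphi(v)\le A(v).$$

Conversely, suppose that $Lu\le A$. For an edge $e$ running from $v$ to $w$, let $s=(u(w)-u(v))/\ell(e)$. Extend $u$ along $e$ with slope $\lfloor s\rfloor$, changing to slope $\lceil s\rceil$ at distance $(s-\lfloor s\rfloor)\ell(e)$ from $w$. This defines a rational function $\varphi$ that is convex on each edge, so $\Delta\varphi\le0$ off $V$.

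The edge $e$ contributes $-\lfloor s\rfloor=\lceil -s\rceil$ to $\Delta\varphi(v)$ and $\lceil s\rceil$ to $\Delta\varphi(w)$. Hence $\Delta\varphi=Lu$ on $V$, and $\Delta\varphi\le A$ on all of $\Gamma$. ∎

## 4. Comparison and credit

Nothing in this section is used in the proofs above.

### Relation to the Baker–Norine divisors

For a total order $P$ on $V$, Baker and Norine define
$$\nu_P(v)=\#\{e=vw:\ w<_P v\}-1.$$
Given a generic $h$, order the vertices by the fractional parts of its values. Ties occur only between non-adjacent vertices and may be broken arbitrarily. With $L$ as in Section 2,
$$Lh-1=\nu_P+\Delta\lfloor h\rfloor .$$
Every pair consisting of an order and an integer function arises in this way. So Lemma 2 is equivalent to [BN, Theorem 3.3], and (3) is a form of [BN, Lemma 2.7].

This identity explains why the proof is shorter. The earlier proofs first find a good representative of the divisor class, and then extract an order by a second argument. A real function holds both pieces of data, the representative in its integer part and the order in its fractional part. Since real functions can be combined by pointwise minimum, one infimum handles both at once.

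| Task | Reduced divisors | Infinite games | This paper |
|---|---|---|---|
| Find a good representative | Concentrate the debt, fire sets, prove termination | Show that every vertex fires, reach a recurrent position | One infimum |
| Find an order | Burning procedure | Last firing times | Not needed |
| Show that the result certifies an empty linear system | Maximum principle, with ties broken by the order | Show that termination is independent of the play and of the representative | Observation (A) |

The final comparison of positive and negative parts is Baker and Norine's. Here it is a little shorter because there is no linear equivalence to track.

The earlier proofs do give more in one respect. They provide an algorithm for deciding whether $|D|$ is empty, and reduced divisors are useful in their own right. The proof above aims only at the theorem.

### Borrowed ideas

Taking the infimum of a family of supersolutions, and showing by a local modification that it is a subsolution, is Perron's method [Pe]. An integer-valued relative in sandpile theory is the least action principle [FLP]. Alternatives with the shape of Lemma 2 are familiar in nonlinear Perron–Frobenius theory and mean payoff games [AGG].

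The passage from generic real functions to acyclic orientations is known from the periodic graphic hyperplane arrangement [ES], which also appears in divisor theory [MoS]. Rounded difference quotients along edges appear in the work of Amini and Esteves on degenerations of line bundles [AE].
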